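# A short proof of global smooth solvability for a singular parabolic system of dislocation densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibrahim, Jazar and Monneau proved that a singular parabolic system modelling dislocation densities in a channel has a unique global smooth solution. We give a short proof in two parts. First, the geometric mean of the two densities obeys a minimum principle, which keeps the solution at an explicit distance from the singularity. Second, once the singularity is cut off, a single contraction argument solves the problem on a time interval of any length. The only parabolic regularity theorem we quote is Schauder's theorem for the one-dimensional heat equation.

## 1. Introduction

Let $\varepsilon>0$ and $\tau\in\mathbb R$. For $0\le x\le 1$ and $t\ge0$, consider

$$
\kappa_t=\varepsilon\kappa_{xx}+\frac{\rho_x\rho_{xx}}{\kappa_x}-\tau\rho_x,
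\qquad
\rho_t=(1+\varepsilon)\rho_{xx}-\tau\kappa_x, \tag{1}
$$

$$
(\rho,\kappa)(x,t)=(\rho^0,\kappa^0)(x)\qquad\text{if } t=0 \text{ or } x\in\{0,1\}. \tag{2}
$$

This is a viscous version of the model of Groma, Csikor and Zaiser [GCZ]. The densities of positive and negative dislocations are $(\kappa_x\pm\rho_x)/2$, and $\tau$ is the applied stress. We assume that $\rho^0,\kappa^0\in C^\infty([0,1])$ satisfy

$$
\rho^0(0)=\rho^0(1)=\kappa^0(0)=0,\qquad \kappa^0(1)=1,\qquad \kappa^0_x>|\rho^0_x|\ \text{ on }[0,1], \tag{3}
$$

$$
(1+\varepsilon)\rho^0_{xx}=\tau\kappa^0_x,\qquad (1+\varepsilon)\kappa^0_{xx}=\tau\rho^0_x\qquad\text{at }x=0,1. \tag{4}
$$

Put $Q_T=[0,1]\times[0,T]$ and

$$
m=\min_{[0,1]}\sqrt{(\kappa^0_x)^2-(\rho^0_x)^2}>0,\qquad \omega=\frac{\tau^2}{4(1+\varepsilon)}.
$$

**Theorem.** *Under (3) and (4), problem (1)–(2) has a global solution with*

$$
\rho,\kappa\in C^{3+\alpha,\frac{3+\alpha}2}\big([0,1]\times[0,\infty)\big)\cap C^\infty\big([0,1]\times(0,\infty)\big)\qquad\text{for all }\alpha\in(0,1).
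$$

*For each $T>0$ and $\alpha\in(0,1)$, it is the only solution in $C^{3+\alpha,(3+\alpha)/2}(Q_T)$. Moreover,*

$$
\kappa_x\ \ge\ \sqrt{\rho_x^2+m^2e^{-2\omega t}}\ >\ |\rho_x|\qquad\text{on }[0,1]\times[0,\infty). \tag{5}
$$

As in [IJM], Hölder regularity on $[0,1]\times[0,\infty)$ means Hölder regularity on every $Q_T$. For uniqueness, a competing solution need not satisfy any sign condition, and it need only satisfy (1) where $\kappa_x\neq0$.

### Previous proofs

With $\kappa_x>|\rho_x|$ in place of (5), this is Theorem 1.1 of Ibrahim, Jazar and Monneau [IJM]. Their proof constructs a short-time solution in $W^{2,1}_p$ and shows that $\kappa_x\ge\sqrt{\rho_x^2+\gamma(t)^2}$, where $\gamma$ decays at a rate governed by $\|\rho_{xxx}\|_\infty$. They control this norm through exponential a priori bounds, $W^{2,1}_2$ and $BMO$ estimates for $\rho_{xxx}$, and a parabolic Kozono–Taniuchi inequality. This yields $\kappa_x\ge\exp(-\exp\exp(c(t+1)))$ and allows the solution to be continued. See [EIM] for a survey.

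Ibrahim [I2] later proved long-time existence and uniqueness for a bounded stress depending on $(x,t)$, in a 14-page paper. This is the shortest earlier treatment I know of. Its proof rests on a comparison principle, to avoid the singularity, and on exponential gradient estimates, to reach large times. This description is taken from the abstract of [I2], whose full text I have not seen. I therefore claim no priority for the existence of some exponential lower bound, or for avoiding the Kozono–Taniuchi inequality.

### What is new

The contribution is the proof, which simplifies both halves of the argument.

1. **Positivity follows from one identity.** The function $r=\sqrt{\kappa_x^2-\rho_x^2}$ satisfies a homogeneous Neumann condition and a scalar parabolic equation whose coefficients do not involve $\rho_{xxx}$. Both facts are read off from formula (6) below. No boundary weight and no estimate on the solution are needed. The resulting rate $\omega$ is optimal in (5) and stays bounded as $\varepsilon\to0$.

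2. **Existence and uniqueness follow from one contraction on all of $[0,T]$.** Since (5) is known in advance, we cut off the singularity once and solve on $[0,T]$ directly. A single inequality, (13), gives both an invariant ball and the contraction. There is no short-time theory, no separate stage of a priori estimates, and no continuation argument. We use no $L^p$ or $BMO$ theory and no Sobolev embedding or trace theorem.

Several ideas are borrowed. Barriers of the form $\sqrt{\rho_x^2+\gamma^2}$ appear in [I1], for $\varepsilon=\tau=0$, and in [IJM]. Truncating the quotient, solving for $\rho$ before $\kappa$, and exploiting the boundedness of $\rho_x/\kappa_x$ all come from [IJM]. The first-contact argument is the usual one for invariant regions [CCS], and exponentially weighted norms go back to Bielecki [B].

Throughout, we fix an arbitrary $T>0$ and set

$$
\delta=\tfrac12\, m e^{-\omega T},\qquad U=\{(u,k)\in\mathbb R^2:\ k>\max(|u|,\delta)\}.
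$$

At any point of $Q_T$, inequality (5) implies $(\rho_x,\kappa_x)\in U$.

## 2. The minimum principle

**Lemma 1.** *Let $\rho,\kappa\in C^{3+\alpha,(3+\alpha)/2}(Q_T)$ satisfy (2). Suppose that (1) holds at every point where $(\rho_x,\kappa_x)\in U$. Then (5) holds on $Q_T$.*

*Proof.* Let $\gamma(t)=m e^{-\omega t-\eta(1+t)}$, with $\eta>0$ so small that $\gamma>\delta$ on $[0,T]$. It suffices to prove $\kappa_x>\sqrt{\rho_x^2+\gamma^2}$ on $Q_T$ and then let $\eta\to0$.

This inequality holds at $t=0$. Suppose that it first fails at a time $t_0>0$, at a point $x_0\in[0,1]$. On $Q_{t_0}$ we have $\kappa_x\ge\sqrt{\rho_x^2+\gamma^2}$, so $(\rho_x,\kappa_x)\in U$ and (1) holds. Define $r>0$ and $\phi$ on $Q_{t_0}$ by

$$
\kappa_x\pm\rho_x=re^{\pm\phi}.
$$

These functions are $C^2$ in $x$ and $C^1$ in $t$ up to the boundary. Also $r\ge\gamma$ on $Q_{t_0}$, with equality at $(x_0,t_0)$.

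With $V=\rho_{xx}/\kappa_x-\tau$, system (1) reads

$$
\kappa_t=\varepsilon\kappa_{xx}+V\rho_x,\qquad \rho_t=\varepsilon\rho_{xx}+V\kappa_x.
$$

Adding and subtracting these equations gives

$$
(\kappa\pm\rho)_t=e^{\pm\phi}\,(\varepsilon r_x\pm J),\qquad\text{where } J=r(\varepsilon\phi_x+V). \tag{6}
$$

At $x=0,1$ the left side vanishes for both signs, so

$$
r_x=0\qquad\text{at }x=0,1. \tag{7}
$$

Differentiating (6) in $x$ and dividing by $e^{\pm\phi}$ gives

$$
r_t\pm r\phi_t=\varepsilon r_{xx}+\phi_xJ\pm(J_x+\varepsilon r_x\phi_x).
$$

The average of these two equations is

$$
r_t=\varepsilon r_{xx}+r\phi_x(\varepsilon\phi_x+V). \tag{8}
$$

The point $x_0$ minimizes $r(\cdot,t_0)$. Hence $r_x(x_0,t_0)=0$, where we use (7) if $x_0$ is an endpoint. Taylor's formula then gives $r_{xx}(x_0,t_0)\ge0$, whether or not $x_0$ is an endpoint. Since

$$
\rho_{xx}=(r\sinh\phi)_x=r_x\sinh\phi+\kappa_x\phi_x,
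$$

we also have $V=\phi_x-\tau$ at $(x_0,t_0)$. At this point (8) therefore yields

$$
r_t\ge r\big((1+\varepsilon)\phi_x^2-\tau\phi_x\big)\ge-\omega r.
$$

But $r-\gamma$ vanishes at $(x_0,t_0)$ and is nonnegative at earlier times, so $r_t\le\gamma'=-(\omega+\eta)r$ there. This is a contradiction. ∎

## 3. The heat equation

For non-integer $\ell>0$, write $\mathcal C^\ell=C^{\ell,\ell/2}(Q_T)$ for the usual parabolic Hölder space. These spaces decrease as $\ell$ increases. They are stable under products and under composition with smooth functions, and $\partial_x$ maps $\mathcal C^{\ell+1}$ into $\mathcal C^\ell$.

We estimate only the supremum norm and the $C^{1/2,1/4}$ norm on $Q_t$:

$$
\|f\|_t=\sup_{Q_t}|f|,\qquad
|f|_t=\|f\|_t+\sup_{(x,s)\ne(x',s')\in Q_t}\frac{|f(x,s)-f(x',s')|}{\big(|x-x'|+|s-s'|^{1/2}\big)^{1/2}}.
$$

For a constant $d>0$ and $w^0\in C^\infty([0,1])$, consider

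$$
w_t-dw_{xx}=f\ \text{ on }Q_T,\qquad w(x,t)=w^0(x)\ \text{ if } t=0\text{ or }x\in\{0,1\}. \tag{9}
$$

Classical solutions are unique by the maximum principle. We quote the following case of [LSU, Chapter IV, Theorem 5.2].

**Schauder's theorem.** *Let $f\in\mathcal C^\ell$, and assume one of the following:*

* *(a) $\ell<2$, and $dw^0_{xx}+f(\cdot,0)=0$ at $x=0,1$;*
* *(b) $w^0=0$, and $f$ vanishes for $t$ near $0$.*

*Then (9) has a solution $w\in\mathcal C^{\ell+2}$. If $w^0=0$, then $\|w\|_{\mathcal C^{\ell+2}}\le C(d,\ell,T)\|f\|_{\mathcal C^\ell}$.*

We also need two standard estimates, which we prove for completeness.

**Lemma 2.** *Let $f\in\mathcal C^{1/2}$ with $f(\cdot,0)=0$, and let $w$ solve (9) with $w^0=0$. There is $C=C(d,T)$ such that, for $0<t\le T$,*

$$
\|w_x\|_t+\|w_{xx}\|_t\le C|f|_t, \tag{10}
$$

$$
|w_x|_t\le C\int_0^t\sigma^{-3/4}\|f\|_{t-\sigma}\,d\sigma. \tag{11}
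$$

*Proof.* For (10), apply Schauder's theorem to the source $\tilde f(x,s)=f(x,\min(s,t))$. We have $|\tilde f|_T=|f|_t$, and the corresponding solution equals $w$ on $Q_t$.

For (11), extend $f$ to an odd, $2$-periodic function of $x$. Duhamel's formula and the method of images give

$$
w_x(\cdot,s)=\int_0^sK(\cdot,\sigma)*f(\cdot,s-\sigma)\,d\sigma,
\qquad K(x,\sigma)=\partial_x\frac{e^{-x^2/(4d\sigma)}}{\sqrt{4\pi d\sigma}}.
$$

By scaling, the $L^1(\mathbb R)$ norms of $K$, $K_x$ and $K_\sigma$ are constant multiples of $\sigma^{-1/2}$, $\sigma^{-1}$ and $\sigma^{-3/2}$.

Take two points $(x,s)$ and $(x+y,s+\theta)$ of $Q_t$ with $\theta\ge0$. Put $h=|y|+\sqrt\theta$ and $D_\sigma=K(\cdot+y,\sigma+\theta)-K(\cdot,\sigma)$. Then

$$
\|D_\sigma\|_{L^1}\le C\sigma^{-1/2}\min\Big\{1,\ \frac h{\sqrt\sigma}+\frac{h^2}\sigma\Big\}\le Ch^{1/2}\sigma^{-3/4}.
$$

For $\sigma\le\theta\le h^2$ we also have $\|K(\cdot,\sigma)\|_{L^1}\le Ch^{1/2}\sigma^{-3/4}$. Splitting the integral for $w_x(\cdot,s+\theta)$ at $\sigma=\theta$, we obtain

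$$
\begin{aligned}
|w_x(x+y,s+\theta)-w_x(x,s)|
&\le\int_0^s\|D_\sigma\|_{L^1}\|f\|_{s-\sigma}\,d\sigma+\int_0^\theta\|K(\cdot,\sigma)\|_{L^1}\|f\|_{s+\theta-\sigma}\,d\sigma\\
&\le Ch^{1/2}\int_0^t\sigma^{-3/4}\|f\|_{t-\sigma}\,d\sigma.
\end{aligned}
$$

This bounds the Hölder seminorm of $w_x$. It also bounds $\|w_x\|_t$, because $w_x(\cdot,0)=0$. ∎

## 4. Proof of the theorem

### Step 1. Cutting off the singularity

Choose $\psi\in C_c^\infty(\mathbb R)$ with $\psi(z)=z$ on $[-1,1]$. Choose a smooth function $\chi\ge\delta/2$ on $\mathbb R$, with bounded derivative and with $\chi(k)=k$ for $k\ge\delta$. Set

$$
b(u,k)=\psi\big(u/\chi(k)\big).
$$

Then $b$ is smooth and bounded, and $b(u,k)=u/k$ on $U$. It is also globally Lipschitz: with $z=u/\chi(k)$, its gradient is $\chi(k)^{-1}\psi'(z)\,\big(1,-z\chi'(k)\big)$, which is bounded.

We shall solve, with the data (2), the system

$$
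\kappa_t-\varepsilon\kappa_{xx}=b(\rho_x,\kappa_x)\rho_{xx}-\tau\rho_x,\qquad
\rho_t-(1+\varepsilon)\rho_{xx}=-\tau\kappa_x. \tag{12}
$$

Let $X=\{v\in\mathcal C^{1/2}: v(\cdot,0)=\kappa^0_x\}$. Given $v\in X$, define first $\rho$ and then $\kappa$ by (2) and

$$
\rho_t-(1+\varepsilon)\rho_{xx}=-\tau v,\qquad
\kappa_t-\varepsilon\kappa_{xx}=F:=b(\rho_x,v)\rho_{xx}-\tau\rho_x.
$$

Both problems satisfy condition (a) of Schauder's theorem. For $\rho$, this is the first equation in (4). Thus $\rho\in\mathcal C^{5/2}$ and $F\in\mathcal C^{1/2}$. For $\kappa$, we use $(\rho^0_x,\kappa^0_x)\in U$ and (4) to get, at $x=0,1$,

$$
F(\cdot,0)=\rho^0_x\Big(\frac{\rho^0_{xx}}{\kappa^0_x}-\tau\Big)=-\frac{\varepsilon\tau}{1+\varepsilon}\rho^0_x=-\varepsilon\kappa^0_{xx}.
$$

Hence $\kappa\in\mathcal C^{5/2}$, and $\Phi v:=\kappa_x$ defines a map $\Phi:X\to X$. Its fixed points correspond exactly to the $\mathcal C^{5/2}$ solutions of (12), (2).

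### Step 2. The map $\Phi$ has exactly one fixed point

For $\lambda>0$, let

$$
N_\lambda(z)=\sup_{0<t\le T}e^{-\lambda t}|z|_t.
$$

Each $N_\lambda$ is equivalent to the norm of $\mathcal C^{1/2}$. Below, the constants $C$ and $C_0$ do not depend on $t$, $\lambda$, $v$ or $\bar v$.

Let $v,\bar v\in X$, and mark with a bar the functions built from $\bar v$. By (10),

$$
\|(\rho-\bar\rho)_x\|_t+\|(\rho-\bar\rho)_{xx}\|_t\le C|v-\bar v|_t.
$$

Moreover,

$$
F-\bar F=b(\rho_x,v)(\rho-\bar\rho)_{xx}-\tau(\rho-\bar\rho)_x+\big[b(\rho_x,v)-b(\bar\rho_x,\bar v)\big]\bar\rho_{xx}.
$$

Since $b$ is both bounded and Lipschitz, it follows that

$$
\|F-\bar F\|_t\le C\Big(|v-\bar v|_t+\|\bar\rho_{xx}\|_T\min\{1,|v-\bar v|_t\}\Big).
$$

Apply (11) to $\kappa-\bar\kappa$, multiply by $e^{-\lambda t}$, and use $\int_0^\infty\sigma^{-3/4}e^{-\lambda\sigma}d\sigma=\Gamma(\tfrac14)\lambda^{-1/4}$. For every $\lambda>0$, this gives

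$$
N_\lambda(\Phi v-\Phi\bar v)\le C_0\lambda^{-1/4}\Big(N_\lambda(v-\bar v)+\|\bar\rho_{xx}\|_T\min\{1,N_\lambda(v-\bar v)\}\Big). \tag{13}
$$

We use (13) twice, once with each entry of the minimum.

*Invariant balls.* Fix $\lambda$ with $C_0\lambda^{-1/4}\le\frac12$, and let $v^*\in X$ be the function $v^*(x,t)=\kappa^0_x(x)$. Taking $\bar v=v^*$ in (13) gives

$$
N_\lambda(\Phi v-v^*)\le\tfrac12N_\lambda(v-v^*)+A,\qquad A=\tfrac12\|\rho^*_{xx}\|_T+N_\lambda(\Phi v^*-v^*),
$$

where $\rho^*$ is built from $v^*$. So for every $R\ge2A$, the map $\Phi$ sends the closed set

$$
B_R=\{v\in X:N_\lambda(v-v^*)\le R\}
$$

into itself.

*Contraction.* For $\bar v\in B_R$, estimate (10) gives

$$
\|\bar\rho_{xx}\|_T\le\|\rho^*_{xx}\|_T+Ce^{\lambda T}R=:M.
$$

Choose $\mu$ with $C_0\mu^{-1/4}(1+M)\le\frac12$. By (13) with $\mu$ in place of $\lambda$, the map $\Phi$ is a contraction of $B_R$ for the complete metric given by $N_\mu$. It therefore has exactly one fixed point in $B_R$. Since $R$ can be arbitrarily large, it has exactly one fixed point in $X$.

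Thus (12), (2) has exactly one solution with $\rho,\kappa\in\mathcal C^{5/2}$.

### Step 3. Regularity

For this solution, $F=b(\rho_x,\kappa_x)\rho_{xx}-\tau\rho_x$. For non-integer $\ell<2$, case (a) of Schauder's theorem gives

$$
\kappa_x\in\mathcal C^\ell\ \Longrightarrow\ \rho\in\mathcal C^{\ell+2}\text{ and }F\in\mathcal C^\ell\ \Longrightarrow\ \kappa\in\mathcal C^{\ell+2}.
$$

Taking $\ell=3/2$ gives $\kappa_x\in\mathcal C^{5/2}$. We may then take $\ell=1+\alpha$, and obtain $\rho,\kappa\in\mathcal C^{3+\alpha}$ for every $\alpha\in(0,1)$.

For positive times the argument continues indefinitely. Suppose that $\rho,\kappa$ are of class $\mathcal C^{\ell+1}$ away from $t=0$, for some non-integer $\ell>2$. Let $\zeta(t)$ be any smooth function vanishing near $0$. Then $\zeta\rho$ and $\zeta(\kappa-x)$ solve problems of the form (9), with $w^0=0$ and with respective sources

$$
\zeta'\rho-\tau\zeta\kappa_x\qquad\text{and}\qquad\zeta'(\kappa-x)+\zeta F.
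$$

The first source is in $\mathcal C^\ell$, so by case (b), $\rho$ is of class $\mathcal C^{\ell+2}$ away from $t=0$. The second source is then in $\mathcal C^\ell$, so the same holds for $\kappa$. By induction, $\rho,\kappa\in C^\infty([0,1]\times(0,T])$.

### Step 4. Removing the cutoff

Systems (1) and (12) coincide wherever $(\rho_x,\kappa_x)\in U$. Hence Lemma 1 applies to every $\mathcal C^{3+\alpha}$ solution of either system with the data (2). Such a solution satisfies (5), so $(\rho_x,\kappa_x)\in U$ on all of $Q_T$, and it solves both systems.

By Steps 2 and 3, problem (1)–(2) therefore has exactly one solution in $\mathcal C^{3+\alpha}$. This solution does not depend on $\alpha$, is smooth for $t>0$, and satisfies (5) on $Q_T$.

Finally, $T$ was arbitrary. By uniqueness, the solutions for different values of $T$ agree on their common domain, and together they define the global solution. ∎

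## 5. Two remarks

**Variable stress.** The proof also covers a stress $\tau\in C^\infty([0,1]\times[0,\infty))$, as in the system studied in [I2]. One imposes (4) with $\tau(\cdot,0)$ and, on $Q_T$, takes $\omega=\max_{Q_T}\tau^2/(4(1+\varepsilon))$. In Lemma 1, the derivative $\tau_x$ occurs only in $J_x$, which cancels in (8). In Section 4, $\tau$ is only a smooth factor in the sources. No bound on $\tau$ as $t\to\infty$ is needed.

**The rate in (5) is optimal.** Take a smooth function $\phi^0$ that is odd about $x=\frac12$, with $\phi^0_x=\frac{\tau}{1+\varepsilon}$ at $x=0,1$ and $\phi^0_x(\frac12)=\frac{\tau}{2(1+\varepsilon)}$. Set

$$
\kappa^0(x)=m\int_0^x\cosh\phi^0,\qquad\rho^0(x)=m\int_0^x\sinh\phi^0,
$$

with $m$ chosen so that $\kappa^0(1)=1$. These data satisfy (3) and (4), and $r(\cdot,0)\equiv m$. Equation (8) gives $r_t(\frac12,0)=-\omega m$. So (5) fails for small $t>0$ if $\omega$ is replaced by any smaller number.
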